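# Supersymmetric Virasoro algebras in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify central extensions of the dg Lie superalgebra of derived vector fields on the punctured formal superdisk of dimension $d|N$, for all $d$ and $N$ and with arbitrary gauge currents. They exist exactly when $N\le d+1$. We also describe the cohomology in all degrees, prove a local Grothendieck–Riemann–Roch theorem, and treat the exceptional algebra $E(3|6)$.

## Introduction

Vector fields on a punctured superdisk with one even and $N$ odd coordinates have a nontrivial central extension only for $N\le 2$ [KL]. For $N=0$ it is the Virasoro algebra. We determine what replaces this statement when there are $d$ even coordinates.

For $d>1$ the punctured formal disk is not affine, and one works with the dg Lie algebra $\mathfrak{witt}_d\simeq \mathbb R\Gamma(\mathring D^d,\mathcal T)$ [FHK, HK]. Kapranov conjectured that its central extensions correspond to invariant polynomials of degree $d+1$ on $\mathfrak{gl}_d$. Gui and Williams proved this for $d=2$ in [GW1] and for all $d$ in [GW2]. The second paper also allows $\mathfrak{gl}_r$-valued currents and proves a local Grothendieck–Riemann–Roch theorem in every dimension.

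Extended supersymmetry requires odd coordinates. The holomorphic twist of four-dimensional $\mathcal N$-extended superconformal symmetry gives vector fields on $\mathbb C^{2|\mathcal N-1}$, and the six-dimensional $(2,0)$ case gives $E(3|6)$ [SW, HRSW].

Fix $d\ge1$, $N\ge 0$ and a finite-dimensional Lie algebra $\mathfrak k$, and put
$$\mathfrak{witt}^{\mathfrak k}_{d|N}\simeq\mathbb R\Gamma\big(\mathring D^{d|N},\ \mathcal T\ltimes(\mathcal O\otimes\mathfrak k)\big).$$
Write $I^n(\mathfrak a)$ for the invariant polynomials of degree $n$ on $\mathfrak a$, with $I^n=0$ for $n<0$. Cohomology is continuous and includes classes of both parities.

**Theorem A.** *There is an explicit isomorphism*
$$I^{d+1-N}(\mathfrak{gl}_d\oplus\mathfrak k)\xrightarrow{\ \cong\ }\mathbb H^2_{Lie}(\mathfrak{witt}^{\mathfrak k}_{d|N}).$$
*In particular, nontrivial central extensions exist if and only if $N\le d+1$.*

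The classifications in [GW1, GW2] concern $N=0$. For $\mathfrak k=0$ and $1\le N\le d+1$, the dimension is the number of partitions of $d+1-N$. When $d=2$ the dimensions are $2,2,1,1$ for $\mathcal N=1,2,3,4$, and zero afterwards. The cocycles are given by formula (2.2). Cocycles for $d=2$ are studied in [SW, BGWW], and an explicit formula in dimension $2|2$ is asked for in [BGWW].

The method also gives the whole cohomology ring.

**Theorem B.** *Let $C^\bullet(\mathfrak y)$, with $\mathfrak y$ an $L_\infty$ superalgebra, be the minimal Sullivan model of the continuous cochains of $\mathcal T\ltimes(\mathcal O\otimes\mathfrak k)$ on the unpunctured formal superdisk. Then*
$$\mathbb H^\bullet_{Lie}(\mathfrak{witt}^{\mathfrak k}_{d|N})\cong \mathbb H^\bullet_{Lie}\big(H^\bullet(S^{2d-1})\otimes\mathfrak y\big).$$

For example, when $\mathfrak k=0$ and $N>d$ the unpunctured algebra has the cohomology of $S^{2N-1}$ [AF]. The ring in Theorem B is then free on two generators, of degrees $2N-1$ and $2(N-d)$.

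A finite-dimensional representation $M$ of $\mathfrak{gl}_{d|N}\oplus\mathfrak k$ defines a tensor module $\mathsf L_M$ of $\mathfrak{witt}^{\mathfrak k}_{d|N}$. Its endomorphisms carry the Tate class $\mathfrak t$ of [FHK].

**Theorem C.** *The class $\mathsf L_M^*\mathfrak t$ corresponds under Theorem A to the component of $\operatorname{Td}\cdot\operatorname{ch}(M)$ of degree $d+1-N$.*

Finally, let $\mathfrak e_{3|6}$ be the derived sections of $E(3|6)$ on $\mathring D^3$. Its even part is $\mathfrak{witt}^{\mathfrak{sl}_2}_{3|0}$. Let $c_i$ be the Chern polynomials of $\mathfrak{gl}_3$, and let $\chi=c_1^2/4+\det_{\mathfrak{sl}_2}$.

**Theorem D.** *Restriction to the even part identifies $\mathbb H^2_{Lie}(\mathfrak e_{3|6})$ with the span of $\chi^2$ and $c_1c_3-c_2\chi$ in $I^4(\mathfrak{gl}_3\oplus\mathfrak{sl}_2)$.*

This matches the two terms in the anomaly polynomial of the $(2,0)$ theories [HMM].

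The cohomology of vector fields on the *unpunctured* formal superdisk is known [Fu, AF, Pi], although our proofs do not use the results for $N>0$. On the punctured disk a cochain of degree two can have arbitrarily many arguments and need not be local. Theorem 3.1 overcomes this for a general class of Lie superalgebras. It uses the diagonal filtration of Gelfand and Fuks, which was applied to affine varieties in [HK] and to $\mathfrak{witt}_d$ in [GW2].

## 1. dg Witt superalgebras

We work over $\mathbb C$ with the Koszul sign rule. Formulas displayed without signs are for even elements with coefficients in an auxiliary Grassmann algebra.

### 1.1 Jouanolou models

Let $R=\mathbb C[z^1,\dots,z^d]$, let $V$ be the span of the $\partial_i$, and let $\mathsf S=\operatorname{Sym}V$. The Jouanolou model is the commutative dg algebra
$$\mathcal J=R[x^i,\bar\partial x^i]\big/\big(\textstyle\sum z^ix^i-1,\ \sum z^i\bar\partial x^i\big),\qquad \partial_ix^j=-x^ix^j .$$
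Its formal version is $\widehat{\mathcal J}=\mathbb C[[z]]\otimes_R\mathcal J$. We use the following standard facts; see [FHK, §1] and [GW2, §2].

- $\mathcal J$ lies in degrees $0,\dots,d-1$ and is flat over $R$.
- The cone $K$ of $R\to\mathcal J$ has cohomology only in degree $d-1$, supported at the origin.
- The de Rham complex $\Omega(\mathcal J)=\mathcal J\otimes\Lambda V^*$ has the cohomology of $S^{2d-1}$. The residue $\operatorname{Res}$ detects its top class.

It follows that $\mathcal J\otimes_RK$ is acyclic. Hence, for $n,m\ge1$,
$$\mathcal J^{\otimes_Rn}\xrightarrow{\ \simeq\ }\mathcal J,\qquad (K[1])^{\otimes_Rm}\simeq K[2m-1].\tag{1.1}$$

### 1.2 Local Lie superalgebras

A *local Lie superalgebra* will mean $L=R\otimes E$, with $E$ finite-dimensional, whose bracket is a bidifferential operator with constant coefficients. We require $L$ to contain the affine algebra $V\rtimes\mathfrak{gl}_d$. Here $V\subset E$ must act by translations, and $\mathfrak{gl}_d$ must act by the tensor product of its action on $R$ and a semisimple action on $E$.

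The same bracket makes $L(B)=B\otimes E$ a dg Lie superalgebra for any commutative dg $R$-algebra $B$ with compatible commuting derivations $\partial_i$. The main example is
$$W^{\mathfrak k}_{d|N}=\operatorname{Der}\mathcal O\ltimes(\mathcal O\otimes\mathfrak k),\qquad \mathcal O=R\otimes\Lambda[\xi_1,\dots,\xi_N],$$
and by definition $\mathfrak{witt}^{\mathfrak k}_{d|N}=W^{\mathfrak k}_{d|N}(\widehat{\mathcal J})$.

Chevalley–Eilenberg complexes are products over the number of arguments. A cochain on $L(\widehat{\mathcal J})$ is *continuous* if each multilinear component is adically continuous on every finitely generated $\mathbb C[[z]]$-submodule.

**Lemma 1.1.** *The continuous cohomology of $L(\widehat{\mathcal J})$ equals the cohomology of $L(\mathcal J)$ computed with all cochains.*

*Proof.* The Euler field grades $L(\mathcal J)$. Continuous cochains are the cochains on $L(\mathcal J)$ whose components involve only finitely many weights on each finitely generated graded $R$-submodule. So both complexes have the same weight zero part. On its complement the Euler field is invertible and null-homotopic. ∎

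### 1.3 Local cochains

For $q+m\ge1$, let $A^q_m$ be the space of multidifferential operators $\Lambda^qL\otimes L^{\otimes m}\to R$ with constant coefficients. We call $q+m$ the *arity*. Evaluation at the origin identifies $A_m$ with the continuous cochains of $\widehat L=L(\mathbb C[[z]])$ with values in $(\widehat L^*)^{\otimes m}$, reduced if $m=0$.

Such an operator is determined by its values on *plane waves*, the elements of $E_p=e^{pz}E$ for $p\in V^*$. These values are polynomial in the momenta $p_b$. Differentiating the output makes $A_m$ a complex of $\mathsf S$-modules. Each term is free, since $\mathsf S$ acts through $\sum p_b$. Both $V$ and $\mathfrak{gl}_d$ lie in $L$, so they act trivially on $H(A_m)$.

**Lemma 1.2.** *Let $A=A_{m_1}\otimes\dots\otimes A_{m_k}$, and let $T$ be a bounded complex of $\mathsf S^{\otimes k}$-modules. Let $\operatorname{Kos}T=\Lambda(V^{\oplus k})\otimes T$ be its Koszul complex, with $\Lambda^i$ in degree $-i$. There is a convergent spectral sequence, natural in $T$,*
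$$H(A)\otimes H(\operatorname{Kos}T)\Longrightarrow H(A\otimes_{\mathsf S^{\otimes k}}T).$$

*Proof.* By freeness, the Koszul complex of $A\otimes T$ computes the right side. Filter it by the degree in $\operatorname{Kos}T$ and use that $V^{\oplus k}$ kills $H(A)$. ∎

The complex of *local functionals* is $\operatorname{Loc}_m=(A_m/VA_m)\otimes d^dz$, and we write $\operatorname{Loc}=\operatorname{Loc}_0$. A local functional is determined by its values on plane waves with $\sum p_b=0$. Cartan's formulas hold for contraction $\iota_x$ with constant elements $x\in E$. Taking residues sends $\operatorname{Loc}^n$ to cochains on $L(\widehat{\mathcal J})$ of total degree $n+1-d$.

Apply Lemma 1.2 to $T=\mathbb C\,d^dz$. The spectral sequence degenerates by $\mathfrak{gl}_d$-equivariance, giving
$$H^n(\operatorname{Loc}_m)\cong\bigoplus_i H^{n+i}(A_m)\otimes\Lambda^iV\otimes\det V^*.\tag{1.2}$$
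Unless stated otherwise, "invariant" for functionals means $\mathfrak{gl}_d$-invariant. The invariant part of (1.2) is $H^{n+d}(A_m)$.

**Definition 1.3.** $L$ is *admissible* if $H^q(A_m)=0$ whenever $q+m\le 2d$. Equivalently, the invariant part of each $\operatorname{Loc}_m$ has no cohomology in arity at most $d$.

For admissible $L$ we have $H^n(\operatorname{Loc})=0$ for $n\le d$. Moreover $H^{d+1}(\operatorname{Loc})\cong H^{2d+1}(\widehat L)$, and every class in this group has an invariant representative.

Let $h_i=-z^i\partial_i\in\mathfrak{gl}_d$.

**Lemma 1.4.** *Let $\phi$ be an invariant local functional, possibly with extra constant arguments in $E$. Suppose all momenta vanish on $\partial_i$. Then $\phi$ vanishes on $h_i$-weight vectors unless their weights sum to $-1$.*

*Proof.* The operator $h_i$ kills the exponentials, and $d^dz$ has weight $-1$. ∎

**Corollary 1.5.** *For $L=W^{\mathfrak k}_{d|N}$, an invariant local functional vanishes unless the momenta span $V^*$. Hence $L$ is admissible, and $H^{d+1}(\operatorname{Loc})$ is the space $Z(L)$ of invariant cocycles in $\operatorname{Loc}^{d+1}$.*

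*Proof.* Momenta that do not span can be moved by $SL_d$ so that they vanish on $\partial_d$. The weights of $h_d$ on $E$ are $0$ and $1$, so Lemma 1.4 gives the first claim. At most $d$ momenta with sum zero never span, so there are no nonzero invariant functionals of arity at most $d$. ∎

## 2. Universal characteristic classes

### 2.1 The cocycles

For $x=X+\kappa\in W^{\mathfrak k}_{d|N}$, define the Jacobian $Jx\in\mathcal O\otimes(\mathfrak{gl}_{d|N}\oplus\mathfrak k)$. Its first component sends each coordinate field $\partial_\alpha$ to $[X,\partial_\alpha]$, and its second is $\kappa$. Put
$$\eta_a(x)=-X(\xi_a),\qquad ux=(\eta_1(x),\dots,\eta_N(x),Jx).$$
Regard $\mathfrak u=\mathbb C^{0|N}\oplus\mathfrak{gl}_{d|N}\oplus\mathfrak k$ as a Lie superalgebra whose first summand is central. Then
$$u[x,x']=x(ux')-x'(ux)+[ux,ux'].\tag{2.1}$$

For a homogeneous polynomial $G$ of degree $n$, let $\widetilde G(a_1,\dots,a_n)$ be the coefficient of $\lambda_1\cdots\lambda_n$ in $G(\sum\lambda_ia_i)$. Given $P\in I^{d+1-N}(\mathfrak{gl}_{d|N}\oplus\mathfrak k)$, set $G=\eta_1\cdots\eta_NP\in I^{d+1}(\mathfrak u)$. With $\partial=\sum dz^i\partial_i$ and $\int d^N\xi\ \xi_1\cdots\xi_N=1$, define a local functional
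$$\phi_P(x_0,\dots,x_d)=\int d^N\xi\ \widetilde G(ux_0,\partial ux_1,\dots,\partial ux_d).\tag{2.2}$$
On plane waves it equals $\det(p_1,\dots,p_d)\int d^N\xi\,\widetilde G(ux_0,\dots,ux_d)$. When $\sum p_b=0$ the determinant is alternating in $p_0,\dots,p_d$. So $\phi_P$ is an invariant element of $\operatorname{Loc}^{d+1}$.

**Proposition 2.1.** *$\phi_P$ is a cocycle.*

*Proof.* It suffices to test on $x_b=e_b(v_b+\kappa_b)$ for $0\le b\le d+1$. Here $v_b$ and $\kappa_b$ are constant on superspace and $e_b=\exp(p_bz+\pi_b\xi)$, with odd parameters $\pi_b$. Write $\mathbf p_b=(p_b,\pi_b)$.

We may assume that the $p_b$ span $V^*$. Their linear relations are then spanned by $\sum p_b=0$ and one further relation $\sum t_bp_b=0$. By duality of complementary minors, $(-1)^{i+j}\det(p_b)_{b\ne i,j}$ is a fixed multiple of $t_i-t_j$. So $d\phi_P$ is a multiple of the Berezin integral of
$$\Sigma=\sum_{i\ne j}t_i\,\widetilde G\big(u[x_i,x_j],\,(ux_b)_{b\ne i,j}\big).$$

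Insert (2.1). For each $i$, the commutator terms cancel by invariance of $G$. With $G_j=\widetilde G((ux_b)_{b\ne j})$, what remains is
$$\Sigma=\sum_j t_j\Big\langle v_j,\sum_i\mathbf p_i\Big\rangle e_jG_j-\sum_j\Big\langle v_j,\sum_it_i\mathbf p_i\Big\rangle e_jG_j .$$
Both sums of momenta have only odd components.

The Berezin integral of $e_jG_j$ contains the product of all components of $\sum\pi_i$, so the first term integrates to zero. The second term is a combination of the sums $\sum_j\eta_a(x_j)G_j$. Each of these is the polarization of $\eta_aG$, which vanishes because $\eta_a^2=0$. ∎

Extend the generators $\operatorname{ch}_1,\dots,\operatorname{ch}_d$ of $I(\mathfrak{gl}_d)$ to $\mathfrak{gl}_{d|N}$ by $\operatorname{ch}_\ell(X)=\operatorname{str}X^\ell/\ell!$. This extends every $P\in I(\mathfrak{gl}_d\oplus\mathfrak k)$. The map in Theorem A is $P\mapsto[\operatorname{Res}\phi_P]$.

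### 2.2 The purely even case

**Lemma 2.2.** *Let $\Phi$ be a homogeneous polynomial of degree $n>r$ on $\mathfrak{gl}_r\oplus\mathfrak a$. Suppose $\widetilde\Phi((v_b\otimes p_b+\kappa_b)_{b=1}^n)=0$ whenever $\sum p_b=0$. Then $\Phi=0$.*

*Proof.* If one argument lies in $\mathfrak a$, its momentum absorbs the constraint, so that component vanishes. For the remaining component, substitute $p_1=-\sum_{b>1}p_b$ and take the part quadratic in $p_b$. This shows vanishing whenever $p_1=p_b$. The form is therefore alternating in $n>r$ covectors, so it is zero. ∎

**Proposition 2.3.** *For a finite-dimensional Lie algebra $\mathfrak a$, the map $\Phi\mapsto\phi_\Phi$ is a bijection $I^{d+1}(\mathfrak{gl}_d\oplus\mathfrak a)\to Z(W^{\mathfrak a}_{d|0})$.*

*Proof.* It is injective by Lemma 2.2. Let $F$ be the ideal of the Weil algebra of $\mathfrak{gl}_d\oplus\mathfrak a$ generated by the polynomials of degree $d+1$. Khoroshkin [Kh], extending Gelfand and Fuks, proves that the quotient by $F$ computes the continuous cohomology of $\widehat W^{\mathfrak a}_{d|0}$. The Weil algebra is acyclic, so
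$$Z(W^{\mathfrak a}_{d|0})\cong H^{2d+1}(\widehat W^{\mathfrak a}_{d|0})\cong H^{2d+2}(F)=I^{d+1}(\mathfrak{gl}_d\oplus\mathfrak a).$$
Thus the dimensions agree. ∎

## 3. Cohomology of $\mathfrak{witt}_{d|N}$

**Theorem 3.1.** *Let $L$ be an admissible local Lie superalgebra.*

1. *The residue gives an isomorphism $H^{d+1}(\operatorname{Loc})\to\mathbb H^2_{Lie}(L(\widehat{\mathcal J}))$.*
2. *If $C^\bullet(\mathfrak y)\to C^\bullet(\widehat L)$ is the minimal Sullivan model, there is an isomorphism of algebras $\mathbb H^\bullet_{Lie}(L(\widehat{\mathcal J}))\cong\mathbb H^\bullet_{Lie}(H^\bullet(S^{2d-1})\otimes\mathfrak y)$.*

With Corollary 1.5, part (2) gives Theorem B. By Lemma 1.1 we may work with $L(\mathcal J)$.

### 3.1 The diagonal filtration

Let $C$ be the reduced cochain complex of $L(\mathcal J)$. Its part of arity $n$ consists of the $\mathfrak S_n$-invariants in $((\mathcal J\otimes E[1])^{\otimes n})^*$. The linear dual of a flat module is injective, so this dual is a bounded complex of injective $R^{\otimes n}$-modules.

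Let $\Delta_k\subset(\mathbb A^d)^n$ be the locus with at most $k$ distinct points. Write $\Gamma_k$ for the elements killed by a power of its ideal. Applying $\Gamma_k$ in each arity gives
$$0=C_0\subset C_1\subset C_2\subset\dots\subset C.$$
These are subcomplexes, because the bracket is a differential operator followed by restriction to a diagonal.

For a flat $R^{\otimes k}$-module $M$, put $\mathsf N(M)=M^*/\Gamma_{k-1}M^*$. Since $M^*$ is injective, this is its module of derived sections on the complement of $\Delta_{k-1}$.

Let $M_1,\dots,M_n$ be flat $R$-modules with flat connections. For a partition $\pi$ of $\{1,\dots,n\}$ into $k$ blocks, let $M_\pi$ be their tensor product, taken over $R$ within blocks and over $\mathbb C$ between blocks. Then
$$(\Gamma_k/\Gamma_{k-1})(M_1\otimes\dots\otimes M_n)^*\cong\bigoplus_\pi\mathsf S^{\otimes n}\otimes_{\mathsf S^{\otimes k}}\mathsf N(M_\pi).\tag{3.1}$$

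To see this, recall that an injective module is a direct sum of injective hulls of residue fields. The diagonals indexed by different $\pi$ meet inside $\Delta_{k-1}$, which gives the direct sum. By Kashiwara's lemma, a functional supported on one such diagonal is uniquely a finite sum of monomials in the normal derivatives followed by functionals on $M_\pi$. It is supported on $\Delta_{k-1}$ exactly when all those functionals are. This proves (3.1).

**Proposition 3.2.** *If $L$ is admissible, then $H^t(C/C_k)=0$ for $t\le 2k+1$.*

*Proof.* We first change the model so that the inclusion of $R$ splits. Put $B=\mathcal J\times R[\varepsilon]$, with $\deg\varepsilon=-1$ and $d\varepsilon=1$. The projection $B\to\mathcal J$ is a quasi-isomorphism. In each arity its dual is a homotopy equivalence of bounded complexes of injectives. The arity filtration is complete, so we may replace $\mathcal J$ by $B$.

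The diagonal copy of $R$ is a dg subalgebra of $B$ with quotient $K$, and $B=R\oplus K$ as graded modules with connection. Filter cochains by their number $j$ of arguments in $K\otimes E$. This is a complete decreasing filtration, and the splitting respects supports. Its $j$-th graded piece is a direct summand, compatibly with supports, of
$$G=C^\bullet\big(L;\ ((K[1]\otimes E)^{\otimes j})^*\big),$$
reduced if $j=0$. In each degree $G$ involves only finitely many arities. It therefore suffices to show that each layer $G_l/G_{l-1}$ has no cohomology below degree $2l$.

By (3.1), this layer consists of the $\mathfrak S_l$-coinvariants in a finite sum of complexes
$$(A_{m_1}\otimes\dots\otimes A_{m_l})\otimes_{\mathsf S^{\otimes l}}\mathsf N(M),\qquad M=\bigotimes_{i=1}^l(K[1])^{\otimes_Rm_i}.$$
Here $m_i$ of the $j$ coefficient arguments belong to the $i$-th block. The identification sends $\omega_1\otimes\dots\otimes\omega_l\otimes\ell$ to $\ell\circ(\omega_1\cup\dots\cup\omega_l)$. It is a chain map by the Leibniz rule.

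By (1.1), $M^*$ has cohomology only in degree $b=\sum_{m_i>0}(2m_i-d)$. Hence $\mathsf N(M)$ has none below $b$, and its Koszul complex has none below $b-dl$. Admissibility says that $A_m$ has none below $2d+1-m$.

Now apply Lemma 1.2. A block with $m_i=0$ contributes at least $(2d+1)-d\ge2$ to the degree. A block with $m_i>0$ contributes at least
$$(2d+1-m_i)+(2m_i-d)-d=m_i+1\ge2 .\qquad∎$$

**Lemma 3.3.** *The cup product defines a quasi-isomorphism*
$$\big(A_0^{\otimes k}\otimes_{\mathsf S^{\otimes k}}\mathsf N(\mathcal J^{\otimes k})\big)_{\mathfrak S_k}\longrightarrow C_k/C_{k-1}.$$

*Proof.* Under (3.1), the map in each arity is induced by multiplying the copies of $\mathcal J$ within each block. By (1.1), its dual is a homotopy equivalence of bounded complexes of injectives. It remains a quasi-isomorphism after passing to $\mathsf N$ and tensoring with a free module. Both sides are complete for the arity filtration. ∎

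### 3.2 Proof of Theorem 3.1

(1) The two preceding results give $H^2(C)=H^2(C_1)=H^2(A_0\otimes_{\mathsf S}\mathcal J^*)$. The residue spans a subcomplex of $\mathsf S$-modules $\mathbb C\operatorname{Res}\subset\mathcal J^*$, in degree $1-d$. This inclusion induces the map in the statement.

The Koszul complex of $\mathcal J^*$ is dual to $\Omega(\mathcal J)$. Thus both Koszul complexes have their lowest cohomology in degree $1-2d$, spanned by $\partial_1\wedge\dots\wedge\partial_d\otimes\operatorname{Res}$. Since $H(A_0)$ vanishes below degree $2d+1$, Lemma 1.2 shows that the inclusion induces an isomorphism in degree two.

(2) The weight zero part of $A_0$ is finite-dimensional in each degree. So the minimal model has finite type, and its generators have degrees at least $2d+1$.

We use the descent of formal cocycles to local ones (compare [Wi]). Choose the sign of the contractions $\iota_i$ with $\partial_i$ so that $\exp(\sum dz^i\iota_i)$ intertwines $d$ with $d+\sum dz^i\partial_i$. This operator is a dg algebra map from $C^\bullet(\widehat L)$ to multidifferential cochains with values in $\Omega(R)$. Composing with the model gives an $L_\infty$ morphism
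$$f\colon L\to\mathfrak l=\Omega(R)\otimes\mathfrak y$$
whose components are multidifferential operators with constant coefficients. It has no constant term, since the generators have degree greater than $d$.

The model map factors as $C^\bullet(\mathfrak y)\to C^\bullet(\widehat{\mathfrak l})\to C^\bullet(\widehat L)$. The first arrow is a quasi-isomorphism by the Poincaré lemma. So $f^*\colon A_0(\mathfrak l)\to A_0(L)$ is a quasi-isomorphism of complexes of free $\mathsf S$-modules. As $\mathsf S$ has finite global dimension, it remains one after the tensor products in Lemma 3.3.

That lemma applies equally to $\mathfrak l$, and its map is natural for $f$. Hence $f^*$ is a quasi-isomorphism on every $C_k$. For $L$, the subcomplexes $C_k$ compute $H^t(C)$ for large $k$ by Proposition 3.2. For $\mathfrak l$ the same holds because cochains of arity $n$ on $\Omega(\mathcal J)\otimes\mathfrak y$ have degree at least $2n$. So $f^*$ is a quasi-isomorphism of cochain algebras.

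Finally, the span of $1$ and a top form of residue one is a quasi-isomorphic subalgebra $H^\bullet(S^{2d-1})\subset\Omega(\mathcal J)$. ∎

### 3.3 Second cohomology of $\mathfrak{witt}_{d|N}$

Let $L=W^{\mathfrak k}_{d|N}$. It contains the subalgebra $\mathfrak h=W^{\mathbb C^N\oplus\mathfrak k}_{d|0}$, where $y\in R\otimes\mathbb C^N$ acts as $-\sum y_a\xi_a\partial_{\xi_a}$. By Proposition 2.3, each $\phi\in Z(L)$ restricts on $\mathfrak h$ to $\phi_\Phi$ for a unique $\Phi$. Let
$$r(\phi)\in I^{d+1-N}(\mathfrak{gl}_d\oplus\mathfrak k)$$
be the coefficient of $y_1\cdots y_N$ in $\Phi$.

**Lemma 3.4.** *The map $r$ is injective.*

*Proof.* Let $\phi\in Z(L)$. By Corollary 1.5, $\iota_x\phi=0$ for all $x\in E$. By Cartan's formula, $\phi$ is annihilated by $\partial_{\xi_a}$, by $\xi_a\partial_{\xi_a}$, and by $\xi_av$ for $v\in V$.

Fix spanning momenta $p_0,\dots,p_d$ with sum zero. Then $\phi$ is a linear form on
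$$\Lambda[\xi_a^{(b)}]\otimes\big(V\oplus\langle\partial_{\xi_1},\dots,\partial_{\xi_N}\rangle\oplus\mathfrak k\big)^{\otimes(d+1)},$$
where $b$ labels the argument. The *level* of a monomial is its number of factors $\partial_{\xi_a}$. Suppose $r(\phi)=0$. We show by induction on the level that $\phi$ kills every monomial.

The field $\xi_av$ acts as multiplication by $\sum_bp_b(v)\xi_a^{(b)}$, plus terms that lower the level. As $v$ varies, $(p_b(v))_b$ runs through all tuples with sum zero. By induction we may therefore move a factor $\xi_a$ between arguments without changing the value of $\phi$. In particular, $\phi$ kills monomials containing some $\xi_a$ twice.

A monomial $\mu$ containing no $\xi_a$ equals $\partial_{\xi_a}\cdot(\xi_a^{(0)}\mu)$, so it is killed as well.

Suppose each $\xi_a$ occurs once. Invariance under $\xi_a\partial_{\xi_a}$ lets us assume that each $\partial_{\xi_a}$ also occurs once. Move $\xi_a$ to the argument containing $\partial_{\xi_a}$. All arguments now lie in $\mathfrak h$, and the value of $\phi$ is a multiple of the polarization of $r(\phi)$. It is zero. ∎

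*Proof of Theorem A.* On $\mathfrak h$ we have $\eta_a=y_a\xi_a$, and $Jx$ is block diagonal at $\xi=0$. So $\phi_P$ restricts to $\phi_\Phi$ with
$$\Phi=y_1\cdots y_N\,P|_{\mathfrak{gl}_d\oplus\mathbb C^N\oplus\mathfrak k}.\tag{3.2}$$
Hence $r(\phi_P)=P|_{\mathfrak{gl}_d\oplus\mathfrak k}$. By Lemma 3.4, $\phi_P$ depends only on this restriction, and $P\mapsto\phi_P$ is inverse to $r$. Corollary 1.5 and Theorem 3.1(1) finish the proof. ∎

## 4. Local Grothendieck–Riemann–Roch theorem

A representation $(M,\rho)$ of $\mathfrak{gl}_{d|N}\oplus\mathfrak k$ gives the tensor module $\mathcal O\otimes M$, with $x\cdot m=x(m)+\rho(Jx)m$. Extending scalars to $\widehat{\mathcal J}$ gives $\mathsf L_M$. With $B_\ell$ the Bernoulli numbers, put
$$\operatorname{ch}(M)=\operatorname{str}e^{\rho},\qquad \operatorname{Td}=\exp\Big(\tfrac12\operatorname{ch}_1-\sum_{\ell\ge2}\tfrac{B_\ell}{\ell}\operatorname{ch}_\ell\Big).$$

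The Tate class is a cyclic class $\mathfrak t\in HC^1(\operatorname{End}\widehat{\mathcal J})$. Its restriction to multiplication operators is a nonzero multiple of the nonzero class $\operatorname{Res}(f_0\,\partial f_1\cdots\partial f_d)$ [FHK, §§2, 4]. We scale $\mathfrak t$ so that this multiple is $1/d!$. We extend it to matrices by the supertrace, and pass to Lie cochains by the signed sum over permutations of all arguments but the first. Up to sign, this is the normalization of [GW1].

### 4.1 The residue trace

We use a normally ordered form of the trace of [FFS] and [GW1]. Let $D_b=e^{p_bz}\sigma_b(\partial)$ be matrix differential operators with $\sum_{b=0}^dp_b=0$. Their product has constant coefficients, so it is a matrix polynomial on $V^*$. Put $k_b=p_0+\dots+p_{b-1}$ and
$$\tau(D_0,\dots,D_d)=\det(p_1,\dots,p_d)\int_{\triangle}\operatorname{str}(D_0\cdots D_d)\Big(\sum_b s_bk_b\Big)\,ds,$$
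where $\triangle$ is the standard $d$-simplex, of volume $1/d!$. This is polynomial in the momenta, so it is a local functional.

**Lemma 4.1.** *$\tau$ is a cyclic cocycle. On $\mathcal D=\mathcal J\otimes\mathsf S$, the class of $\operatorname{Res}\tau$ is the restriction of $\mathfrak t$.*

*Proof.* For real momenta, $(-1)^d\tau$ is the integral of $\operatorname{str}(D_0\cdots D_d)(k)\,dk$ over the oriented simplex $[k_0,\dots,k_d]$. Rotating the operators translates $k$ and rotates the vertices, which gives cyclicity. The Hochschild coboundary is, up to sign, the integral of one top-degree form on $\mathbb R^d$ over the boundary of $[k_0,\dots,k_{d+1}]$. It vanishes by Stokes' theorem.

The two classes agree and are nonzero on $\mathcal J$. So it suffices to prove $\dim HC_1(\mathcal D)\le1$, which we do as in [Wo]. Let $\mathfrak D=R\otimes\mathsf S$ be the Weyl algebra. By (1.1) we have $\mathcal D\otimes^{\mathbb L}_{\mathfrak D}\mathcal D\simeq\mathcal D$, hence $HH_\bullet(\mathcal D)=HH_\bullet(\mathfrak D;\mathcal D)$.

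The latter is the Koszul homology of the operators $\operatorname{ad}z^i$ and $\operatorname{ad}\partial_i$. Taking homology for the $\operatorname{ad}z^i$ first gives $HH_n(\mathcal D)=H^{2d-n}(\Omega(\mathcal J))$. Thus $HH_1=\mathbb C$, and $HH_n=0$ for $n\le0$. The column filtration of the cyclic bicomplex gives the bound. ∎

Suppose $L$ acts on a free $R$-module of finite rank by a bidifferential operator with constant coefficients. Pulling back $\tau$ and antisymmetrizing gives a *trace cocycle* in $\operatorname{Loc}^{d+1}$. It is additive for block triangular actions.

### 4.2 One-loop calculation

The next lemma is the even case of Theorem C, due to Gui and Williams [GW1, GW2]. We include the calculation to fix the normalization.

**Lemma 4.2.** *The trace cocycle of a tensor module $R\otimes M$ of $W^{\mathfrak a}_{d|0}$ is $\phi_\Phi$, where $\Phi$ is the degree $d+1$ part of $\operatorname{Td}\cdot\operatorname{ch}(M)$.*

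*Proof.* Place the operators at points $\theta_b\in\mathbb R/\mathbb Z$, and read the $s_b$ as the lengths of the arcs between them. The sum over orderings and the integral over $\triangle$ together become the average over all $\theta_b$.

The momentum along the circle jumps by $p_b$ at $\theta_b$ and has mean zero. Just before $\theta$ it therefore equals $\sum_cg(\theta-\theta_c)p_c$, where $g$ is periodic and $g(\theta)=\frac12-\theta$ on $(0,1]$. The operator of $x_b=e^{p_bz}(v_b+\kappa_b)$ contributes the factor
$$\sum_cg(\theta_b-\theta_c)\,p_c(v_b)+\rho(Jx_b),$$
with exponentials omitted.

A term in the expansion of the product consists of a set $F$ of scalar factors and a map $c\colon F\to\{0,\dots,d\}$. If some $b\in F$ is not in the image of $c$, the integral over $\theta_b$ vanishes. So only permutations of $F$ contribute.

A cycle of length $\ell$ gives the trace of a product of Jacobians $-v_b\otimes p_b$. Its coefficient is $\frac12$ for $\ell=1$. For $\ell\ge2$, the Fourier series of $g$ gives the coefficient $\sum_{n\ne0}(-2\pi in)^{-\ell}=-B_\ell/\ell!$. By the exponential formula, the sum over permutations is the polarization of $\operatorname{Td}$. The matrix factors, averaged over their orderings, give the polarization of $\operatorname{ch}(M)$. ∎

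*Proof of Theorem C.* By Lemmas 1.1 and 4.1, $\mathsf L_M^*\mathfrak t$ is the residue of the trace cocycle of $\mathcal O\otimes M$. Restrict this module to $\mathfrak h$ and filter it by powers of the ideal $(\xi)$. The associated graded is the tensor module with fibre $\Lambda[\xi]\otimes M$. By Lemma 4.2, the restricted cocycle corresponds to the degree $d+1$ part of
$$\operatorname{Td}_{\mathfrak{gl}_d}\cdot\prod_a(1-e^{-y_a})\cdot\operatorname{ch}(M).$$
The coefficient of $y_1\cdots y_N$ is the degree $d+1-N$ part of $\operatorname{Td}\cdot\operatorname{ch}(M)$ on $\mathfrak{gl}_d\oplus\mathfrak k$. By §3.3 this determines the class. ∎

## 5. The exceptional algebra $E(3|6)$

### 5.1 Definition

Take coordinates $z^1,z^2,z^3,w_1,w_2$ on $\mathbb C^5$. The even part of $E(5|10)$ consists of divergence-free vector fields, and its odd part of closed two-forms. Vector fields act by Lie derivative, and $\iota_{[\alpha,\beta]}\mathrm{vol}=\alpha\wedge\beta$. Grade vector fields by their degree in $w$, and two-forms by their degree in $w$ minus one. Then $L=E(3|6)$ is the part of degree zero [CK, RW], and $\mathfrak e_{3|6}=L(\widehat{\mathcal J})$.

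Let $U=\langle w_1,w_2\rangle$, with determinant form $\epsilon$. Then $L$ is a local Lie superalgebra with $E=V\oplus\mathfrak{sl}_2\oplus\mathfrak q$, where $\mathfrak q=V^*\otimes U$ is odd. The identification is
$$fv\mapsto fv-\tfrac12v(f)\textstyle\sum w_\alpha\partial_{w_\alpha},\qquad f\,\omega\otimes u\mapsto d(fu\,\omega).$$
The polynomial $\chi$ is the determinant of the action of an even element on $U$. We have
$$[\omega\otimes u,\omega'\otimes u']=\pm\epsilon(u,u')\,\omega\times\omega'\in V.$$
On $E_p$ this bracket acts by a scalar. For $p\ne0$, the resulting symmetric form on $\mathfrak q$ has radical $p\otimes U$.

The operator $h_i$ has weight $-\frac12$ on $dz^i\otimes U$ and weight $\frac12$ on the rest of $\mathfrak q$. On the even part of $E$ its weights are $0$ and $1$. So $h_2+h_3$ has no negative weights. Moving a line of momenta to $\mathbb C\,dz^1$ and applying Lemma 1.4, we obtain:

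$(*)$ *An invariant local functional, possibly with extra constant arguments, vanishes when its momenta are collinear.*

### 5.2 Supersymmetric representatives

Let $T$ be the space of trilinear local functionals, with no symmetry imposed. Translations kill $T$, so it is a $\Lambda\mathfrak q$-module.

**Lemma 5.1.** *An invariant element of $T$ annihilated by $\mathfrak q$ is zero. If $\eta\colon\mathfrak q\to T$ is $\mathfrak{gl}_3$-equivariant and $Q\eta(Q)=0$ for all $Q$, then $\eta(Q)=Q\beta$ for some invariant $\beta\in T$.*

*Proof.* The connected double cover of $GL_3$ acts transitively on the non-collinear triples of momenta with sum zero. Take such a triple vanishing on $\partial_3$, and let $M=E_{p_1}\otimes E_{p_2}\otimes E_{p_3}$.

The radicals $p_b\otimes U$ have zero intersection. So, for a basis $Q_i$ of $\mathfrak q$, there are combinations $T_j$ of the actions on the separate factors with $[Q_i,T_j]=\delta_{ij}$. Their mutual brackets are scalars, which we can remove by adding combinations of the $Q_i$. Thus $M$ is a module over the Clifford algebra of $\mathfrak q\oplus\mathfrak q^*$, and so it is free over $\Lambda\mathfrak q$.

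The lowest $h_3$-weights of $M$ and $\Lambda\mathfrak q$ are $-\frac32$ and $-1$. Hence $M/\mathfrak qM$ has weights at least $-\frac12$. A form on $M$ that is annihilated by $\mathfrak q$ and supported in weights at most $-1$ must therefore vanish. With Lemma 1.4, this proves the first claim.

For the second claim, $M^*$ is also free. So at our triple $\eta(Q)=Q\beta$ for some $\beta\in M^*$, which we may take supported in weight $-1$. The stabilizer of the triple is connected, with Lie algebra spanned by $h_3$, $z^1\partial_3$ and $z^2\partial_3$. The last two send $\beta$ to forms that are annihilated by $\mathfrak q$ and supported in weight $-2$, hence to zero.

So $\beta$ extends equivariantly over the orbit. The collinear triples have codimension two, so the extension is polynomial. ∎

**Proposition 5.2.** *$L$ is admissible. Every class in $H^4(\operatorname{Loc})$ has an invariant representative annihilated by $\mathfrak q$.*

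*Proof.* By $(*)$ there are no nonzero invariant functionals of arity at most two. An invariant cocycle of arity three is killed by every $\iota_Q$, again by $(*)$. Cartan's formula shows that $\mathfrak q$ annihilates it, so it vanishes by Lemma 5.1. This proves admissibility.

Let $\phi\in\operatorname{Loc}^4$ be an invariant cocycle. For $v\in V$, the cochain $\iota_v\phi$ is closed, and hence exact because $H^3(\operatorname{Loc})=0$. Choose a primitive equivariantly in $v$. It vanishes by $(*)$, so $\iota_v\phi=0$. Also $\iota_Q^2\phi=0$ by $(*)$.

Let $L_Q$ denote the action of $Q$. Cartan's formulas give $[d,\iota_Q^2]=2L_Q\iota_Q\pm\iota_{[Q,Q]}$, so $L_Q\iota_Q\phi=0$. By Lemma 5.1, $\iota_Q\phi=L_Q\beta$ with $\beta$ invariant, and we may antisymmetrize $\beta$. Then $L_Q\phi=dL_Q\beta=-L_Qd\beta$. So $\phi+d\beta$ is the required representative. ∎

### 5.3 The upper bound

**Lemma 5.3.** *Let $\phi\in\operatorname{Loc}^4$ be invariant and annihilated by $\mathfrak q$. If $\phi$ vanishes on the even subalgebra, then $\phi=0$.*

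*Proof.* Call a module over $V\oplus\mathfrak q$ *elementary at $p$* if it has the form $p^\perp\oplus U$, with summands of opposite parity and
$$(\omega\otimes u)v=c\,\omega(v)\,u,\qquad(\omega\otimes u)u'=c'\epsilon(u,u')\,\omega\times p,\qquad cc'\ne0 .$$
For $p\neq0$, the submodule $p^\perp\oplus(p\otimes U)$ of $E_p$ is elementary. In the quotient, even elements are determined by their $\partial_w$-components, and $\psi\otimes u$ is determined by $(p\times\psi)\otimes u$. The bracket formulas show that the quotient is the sum over $\alpha=1,2$ of the elementary modules $(p^\perp\otimes w_\alpha)\oplus\langle w_\alpha\partial_{w_1},w_\alpha\partial_{w_2}\rangle$.

Fix spanning momenta $p_0,\dots,p_3$ with sum zero. Odd elements have half-integral weights, so $\phi$ vanishes on an odd number of them. By induction along the filtrations, it suffices to prove the following claim.

*Let $F$ be a form on a product of four elementary modules at these momenta, annihilated by $\mathfrak q$. If $F$ vanishes on one choice of summands, it also vanishes after switching the summands in any two positions $i,j$.*

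Let $k,l$ be the other positions. If $Q$ kills $x_k$ and $x_l$, then on the switched summands $F(x_i,x_j,x_k,x_l)=0$ whenever $x_i$ or $x_j$ lies in the image of $Q$. Take $x_k,x_l$ generic. There are three cases.

- *$x_k,x_l\in U$.* The images of $p_k\otimes x_l$ and $p_l\otimes x_k$ span the $i$-th module, so $F$ vanishes.
- *$x_k\in p_k^\perp$ and $x_l\in U$.* Use $\omega\otimes x_l$ with $\omega(x_k)=0$. The images span $p_i^\perp$ and $x_l$, and likewise in position $j$. Only the case $x_i,x_j\in U$ remains. There $F$ is alternating in three elements of $U$, so it vanishes.
- *$x_k\in p_k^\perp$ and $x_l\in p_l^\perp$.* Use $\omega\otimes U$ with $\omega=\det(\cdot,x_k,x_l)$. The images span $U$ and $p_i^\perp\cap\ker\omega$. Only the case of four vectors remains. There $F$ is divisible by both $\det(x_i,x_k,x_l)$ and $\det(x_j,x_k,x_l)$. Indeed, in the coordinates $p_b(x_a)$ each is the irreducible determinant of a $3\times3$ matrix with zero diagonal. Since $F$ is linear in $x_k$, it vanishes. ∎

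The even subalgebra is $W^{\mathfrak{sl}_2}_{3|0}$. By Proposition 2.3, Proposition 5.2 and Lemma 5.3, restriction embeds $H^4(\operatorname{Loc})$ in the degree four part of $\mathbb C[c_1,c_2,c_3,\chi]$.

Consider the elements whose eigenvalues on $V$ and on $U$ are, respectively,
$$(t,x_2,x_3)\quad\text{and}\quad(t,x_2+x_3).\tag{5.1}$$
With $e_1=x_2+x_3$ and $e_2=x_2x_3$, these satisfy
$$c_1=e_1+t,\qquad c_2=e_2+te_1,\qquad c_3=te_2,\qquad\chi=te_1.$$

**Lemma 5.4.** *The image of $H^4(\operatorname{Loc})$ lies in the span of $\chi^2$ and $c_1c_3-c_2\chi$.*

*Proof.* Let $\phi$ be a representative as in Proposition 5.2, with restriction $\phi_\Phi$. The element $Q=dw_1\wedge dz^1$ commutes with
$$X_b=e^{p_bz}\big(v_b-p_b(v_b)w_2\partial_{w_2}\big)\quad(v_b\in\langle\partial_2,\partial_3\rangle),\qquad Y=e^{z^1}(w_1\partial_{w_1}-\partial_1).$$
For generic $p_0$, some $[Q,Q']$ acts on $E_{p_0}$ by a nonzero scalar, so $X_0$ lies in the image of $Q$. Therefore
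$$\phi(X_0,X_1,X_2,X_3)=0,\qquad\phi(X_0,X_1,X_2,Y)=0.$$

Linear combinations of the Jacobians of these fields preserve $\langle\partial_2,\partial_3\rangle$ and have eigenvalues of the form (5.1). On (5.1) write $\Phi=\Phi_0+t\Phi_1+O(t^2)$, where $\Phi_0\in I^4(\mathfrak{gl}_2)$ and $\Phi_1\in I^3(\mathfrak{gl}_2)$. After dividing by the determinant of the momenta, the two identities say that $\Phi_0$ and $\Phi_1$ satisfy the hypothesis of Lemma 2.2 with $r=2$. So both vanish.

The vanishing of $\Phi_0$ gives $\Phi=\alpha\chi^2+\beta c_2\chi+\gamma c_1^2\chi+\delta c_1c_3$. Then $\Phi_1=(\beta+\delta)e_1e_2+\gamma e_1^3$, so $\gamma=0$ and $\beta=-\delta$. ∎

### 5.4 Two cocycles

*The adjoint trace.* As a module over its even part, $L$ is filtered by tensor modules with total fibre $E$. On (5.1) one finds $\operatorname{ch}(E)=e^t(1-e^{-x_2})(1-e^{-x_3})$. Hence
$$\operatorname{Td}\cdot\operatorname{ch}(E)=e_2\,\frac{te^t}{1-e^{-t}},$$
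whose degree four part is $\frac{13}{12}t^2e_2$. On the same locus, $\alpha\chi^2+\delta(c_1c_3-c_2\chi)$ equals $t^2((\alpha-\delta)e_1^2+\delta e_2)$. By Lemmas 4.2 and 5.4, the adjoint trace cocycle restricts to
$$\tfrac{13}{12}\,(\chi^2+c_1c_3-c_2\chi).\tag{5.2}$$

*The class $\chi^2$.* This construction is modelled on the Green–Schwarz mechanism for the $(2,0)$ theories [In]. The degree $-1$ part $\mathcal G$ of $E(5|10)$ consists of the fields $f=f^\alpha(z)\partial_{w_\alpha}$ and the closed two-forms $B$ on $\mathbb C^3$. Define a pairing on $\mathcal G$, with values in three-forms modulo total derivatives, by
$$\langle f,f'\rangle=\iota_f\iota_{f'}\mathrm{vol},\qquad\langle dA,B\rangle=A\wedge B,$$
with mixed terms zero. It is invariant under even elements of $L$ by naturality. For odd $x$ we have $[f,x]=d\iota_fx$, so
$$\langle[f,x],B\rangle=\iota_fx\wedge B=\langle f,[x,B]\rangle.$$
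Thus it is $L$-invariant.

Now invert $w_1$ and $w_2$, and put $\theta=d\log w_1\wedge d\log w_2$. We can write $[x,\theta]=s_1(x)-s_2(x)$, where $s_\alpha(x)$ lies in the version of $E(5|10)$ with only $w_\alpha$ inverted. For even $x$ with $x(w_\alpha)=\sum_\beta y_{\alpha\beta}w_\beta$, take
$$s_1=d\Big(\frac{y_{12}dw_2-y_{22}dw_1}{w_1}\Big),\qquad s_2=d\Big(\frac{y_{21}dw_1-y_{11}dw_2}{w_2}\Big).$$
For odd $x=d(w_1\psi^1+w_2\psi^2)$, use the two closed summands of
$$x\wedge\theta=\Big(\frac{d\psi^2}{w_1}+\frac{d\psi^1}{w_2}\Big)\wedge dw_1\wedge dw_2 .$$

The Chevalley–Eilenberg differentials of $s_1$ and $s_2$ agree. Their common value $\lambda$ therefore has no poles, and is a bidifferential two-cocycle with values in $\mathcal G$. By exactness of the Koszul complex in the total momentum, its two-form component is the exterior derivative of a bidifferential operator. So the cup product $\langle\lambda\cup\lambda\rangle$ is a cocycle in $\operatorname{Loc}^4$.

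On even elements with $y$ diagonal,
$$\lambda(x,x')=dy_{11}\wedge dy'_{22}+dy_{22}\wedge dy'_{11}=\widetilde\chi(dy,dy').$$
Hence $\langle\lambda\cup\lambda\rangle=\pm\phi_{\chi^2}$ on this subalgebra. Invariant polynomials on $\mathfrak{sl}_2$ are determined by their values on diagonal matrices. So, by Lemma 2.2, the class restricts to $\pm\chi^2$.

*Proof of Theorem D.* This class and (5.2) fill the space allowed by Lemma 5.4. By Proposition 5.2, Theorem 3.1(1) applies and identifies $H^4(\operatorname{Loc})$ with $\mathbb H^2_{Lie}(\mathfrak e_{3|6})$. ∎
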